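# Brownian regularity of the Airy line ensemble by Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hammond's theorem on the Brownian regularity of the Airy line ensemble, in a stronger form. On an interval of length $d$, the affinely shifted top $k$ curves have density at most $\exp(kd^3/12+3k^{4/3}d^2+12k^{5/3}d)$ with respect to $k$ independent Brownian bridges. The constant $1/12$ is sharp. The proof applies Cauchy–Schwarz twice to the formula defining Dyson Brownian motion. The same inequality, with a convexity argument, also gives Hammond's exponent $k^2-1$ for near-geodesic watermelons, without his subpolynomial correction.

## 1. Introduction

Let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble [PS, CH], and put
$$\mathcal L_i(r)=2^{-1/2}\big(\mathcal A_i(r)-r^2\big).$$
A subscript $\le k$ denotes the first $k$ coordinates. For a path $\omega$ and an interval $I=[a,b]$, the *bridge part* of $\omega$ is
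$$\omega^I(r)=\omega(r)-\frac{b-r}{b-a}\,\omega(a)-\frac{r-a}{b-a}\,\omega(b),\qquad r\in I.$$
For $x,y\in\mathbb R^k$, let $\mathsf B_I^{x,y}$ be the law of $k$ independent standard Brownian bridges on $I$ from $x$ to $y$. Write $\mathsf B_I=\mathsf B_I^{0,0}$.

### Previous results

Corwin and Hammond [CH] proved the Brownian Gibbs property of $\mathcal L$. It implies that $\mathcal L_k^{[K,K+d]}$ has a density $f_k$ with respect to the law $\mathcal B$ of one Brownian bridge. The main theorem of Hammond's memoir quantifies this.

**Hammond's theorem** [H, Theorem 1.9]. *Let $d\ge1$. There are $\alpha_k\in(0,1]$, not depending on $K$ and with $\inf_k\alpha_k^{1/k}>0$, such that for every $k$ the integral*
$$\int\exp\big\{\alpha_k(\log_+f_k)^{6/5}\big\}\,d\mathcal B$$
*is finite and independent of $K$.*

(Hammond writes $\log$; his proof bounds the positive part.) He proves this by his jump ensemble method. Calvert, Hammond and Hegde [CHH] extended that method to a comparison with Brownian motion.

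The strongest previous result, and the simplest previous proof that I know, are due to Dauvergne [D, Corollary 1.3]. He shows that the increments of $\mathcal L_{\le k}$ on $[0,d]$, $d\ge1$, have density at most $e^{O_k(d^3)}$ with respect to Brownian motion. His argument compares Gibbs resamplings on different domains. It uses monotone couplings of non-intersecting bridges and one-point tail bounds for all the lines.

### What is new

For $t\ge0$ put
$$M_k(t)=\exp\Big(\frac{kt^3}{12}+3k^{4/3}t^2+12k^{5/3}t\Big).$$
Let $X=(X_1,\dots,X_n)$ be Dyson Brownian motion started from the origin, with $X_1$ uppermost.

**Theorem 1.** *Let $k\ge1$. The following hold for every Borel set $A$.*

*(a) For all $n\ge k$ and $0<s<u$, with $t=\frac12n^{1/3}\log(u/s)$,*
$$\mathbb P\big(X_{\le k}^{[s,u]}\in A\big)\le M_k(t)\,\mathsf B_{[s,u]}(A).$$

*(b) For every interval $I$ of length $d>0$,*
$$\mathbb P\big(\mathcal L_{\le k}^{I}\in A\big)\le M_k(d)\,\mathsf B_I(A).$$

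Part (b) shows that $f_k$ exists and that $f_k\le M_k(d)$. **Hammond's theorem therefore holds with $\alpha_k=1$.** Independence of $K$ follows from stationarity, since the bridge part of $-r^2$ on $[K,K+d]$ is $(r-K)(K+d-r)$. His reformulation in terms of rare events [H, Theorem 1.10(1)] also follows, with $\beta_k=16k^{5/3}$ and $\gamma_k=1$ in his notation.

Theorem 1 is proved in Sections 2–4. The proof needs no Gibbs property, monotone coupling, stopping domain or favourable event. Section 5 recovers Dauvergne's bound against Brownian motion and shows that $1/12$ is optimal. Section 6 proves the other principal result of [H], on watermelons.

Boundedness of the Airy density is Dauvergne's result. To my knowledge the proof is new, as are the explicit constant, the bound for every finite $n$, and the sharpened watermelon estimate. Chapter 2 of [H] also states versions for an axiomatic class of "regular" Gibbs ensembles. I treat the two ensembles to which [H] applies them, Airy and Brownian last passage percolation, and not the axiomatic class.

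## 2. Standard inputs

For $x\in\mathbb R^n$ let $\Delta(x)=\prod_{i<j}(x_i-x_j)_+$. This vanishes outside $\mathbb R^n_>=\{x_1>\dots>x_n\}$. A path is *ordered* if it stays in $\mathbb R^n_>$.

Fix $0<s<u$. Let $\mathsf W_n$ be the $\sigma$-finite law on $C([s,u],\mathbb R^n)$ of Brownian motion started at time $s$ from Lebesgue measure. Note that $\mathsf W_n=\mathsf W_k\otimes\mathsf W_{n-k}$.

**(I) The definition of Dyson Brownian motion** (see [G, OY]). The vector $X(r)$ has density
$$c_n\,r^{-n^2/2}e^{-|x|^2/2r}\Delta(x)^2, \tag{1}$$
where $c_n$ is a normalizing constant. The process is the Doob transform, by $\Delta$, of Brownian motion killed on leaving $\mathbb R^n_>$. Thus $X|_{[s,u]}$ has $\mathsf W_n$-density
$$F_n(\omega)=c_n\,s^{-n^2/2}e^{-|\omega(s)|^2/2s}\,\Delta(\omega(s))\,\Delta(\omega(u))\,\mathbf 1\{\omega\text{ is ordered}\}. \tag{2}$$

**(II) The edge limit** ([AvM]; see [DV, Theorem 2.4]). Put $T_r=n+2n^{2/3}r$ and
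$$\mathcal L^n_i(r)=(2n^{2/3})^{-1/2}\big(X_i(T_r)-n-T_r\big).$$
Then $\mathcal L^n_{\le k}\to\mathcal L_{\le k}$ in finite-dimensional distributions. This convergence is also the starting point of [CH], so the earlier proofs rest on it too.

**(III) The tridiagonal model** [DE]. The vector $\lambda=X(1)$ has the law of the ordered eigenvalues of a symmetric tridiagonal matrix $J$ with the following independent entries. The diagonal entries $N_1,\dots,N_n$ are standard normal. The off-diagonal entry $\chi_j$, $1\le j<n$, is $2^{-1/2}$ times the norm of a standard Gaussian vector in $\mathbb R^{2(n-j)}$.

**(IV) Gaussian concentration** (see [BLM]). If $Z$ is a $\sigma$-Lipschitz function of a standard Gaussian vector, then $\operatorname{Var}Z\le\sigma^2$ and $\mathbb E e^{-t(Z-\mathbb EZ)}\le e^{\sigma^2t^2/2}$ for all real $t$.

## 3. The key inequality

Let $\rho_r$ be the density of $X_{\le k}(r)$. Let $p_\tau$ be the density of the centred Gaussian on $\mathbb R^k$ with covariance $\tau\,\mathrm{Id}$. Put
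$$\delta=\tfrac12\log(u/s),\qquad \tau=2\sinh\delta,\qquad \theta=\tanh(\delta/2),$$
$$h(\xi)=e^{nk\delta/2-\theta|\xi|^2/4}\,\rho_1(\xi)^{1/2},\qquad \xi\in\mathbb R^k.$$

The top $k$ curves are dominated by a mixture of independent bridges:

**Proposition 2.** *For every Borel set $E\subset C([s,u],\mathbb R^k)$,*
$$\mathbb P\big(X_{\le k}|_{[s,u]}\in E\big)\le\iint h(\xi)\,h(\eta)\,p_\tau(\eta-\xi)\;\mathsf B_{[s,u]}^{\sqrt s\,\xi,\,\sqrt u\,\eta}(E)\,d\xi\,d\eta .$$

*Proof.* Let $m=n-k$ and $\kappa=(n^2-m^2)/2$, so that $\kappa\le nk$. Let $Y$ be a Dyson Brownian motion with $m$ curves. (If $m=0$, take $c_0=F_0=1$ and let empty products equal $1$.) For $x\in\mathbb R^k$ and $z\in\mathbb R^m$ define
$$D(x,z)=\Delta(x)\prod_{i\le k,\;j\le m}(x_i-z_j)_+,\qquad g_r(x)=\frac{c_n}{c_m}\,r^{-\kappa}e^{-|x|^2/2r}.$$
Then $\Delta(x,z)=D(x,z)\Delta(z)$. Integrating the last $m$ coordinates out of (1) gives
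$$\rho_r(x)=g_r(x)\,\mathbb E\big[D(x,Y(r))^2\big]. \tag{3}$$

Split a path in $\mathbb R^n$ as $(\omega,\omega')$, where $\omega$ consists of the top $k$ curves. Write $x=\omega(s)$ and $y=\omega(u)$. If $(\omega,\omega')$ is ordered then so is $\omega'$. Hence (2) gives
$$F_n(\omega,\omega')\le g_s(x)\,D(x,\omega'(s))\,D(y,\omega'(u))\,F_m(\omega').$$
Integrate over $\omega'$, then apply Cauchy–Schwarz and (3). The $\mathsf W_k$-density of $X_{\le k}|_{[s,u]}$ at $\omega$ is at most
$$g_s(x)\,\mathbb E\big[D(x,Y(s))\,D(y,Y(u))\big]\le\sqrt{\frac{g_s(x)}{g_u(y)}}\;\sqrt{\rho_s(x)\rho_u(y)}. \tag{4}$$
This bound depends only on the endpoints of $\omega$.

What remains is a change of variables. We have $\mathsf W_k=\iint p_{u-s}(y-x)\,\mathsf B^{x,y}_{[s,u]}\,dx\,dy$. Substitute $x=\sqrt s\,\xi$ and $y=\sqrt u\,\eta$. Then
$$\sqrt{g_s(x)/g_u(y)}=e^{\kappa\delta+(|\eta|^2-|\xi|^2)/4},$$
$$\sqrt{\rho_s(x)\rho_u(y)}\,dx\,dy=(su)^{k/4}\sqrt{\rho_1(\xi)\rho_1(\eta)}\,d\xi\,d\eta .$$
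Also $u-s=\sqrt{su}\,\tau$, $\;e^\delta-1=\tau(1+\theta)/2$ and $1-e^{-\delta}=\tau(1-\theta)/2$. Therefore
$$\frac{|y-x|^2}{2(u-s)}=\frac{e^\delta|\eta|^2-2\,\xi\cdot\eta+e^{-\delta}|\xi|^2}{2\tau}=\frac{|\eta-\xi|^2}{2\tau}+\frac{1+\theta}4|\eta|^2-\frac{1-\theta}4|\xi|^2,$$
and so
$$(su)^{k/4}\,p_{u-s}(y-x)\,e^{(|\eta|^2-|\xi|^2)/4}=p_\tau(\eta-\xi)\,e^{-\theta(|\xi|^2+|\eta|^2)/4}.$$
Integrating (4) over $E$ and using $\kappa\le nk$ gives the claim. ∎

Dropping the avoidance constraint on the top $k$ curves is the idea behind Hammond's Wiener candidate and Dauvergne's ensemble $\mathfrak L^{t,k}$. In [D], the main difficulty is to show that the resulting measure has finite mass. Inequality (4) reduces this to a question about a single time. It is a path-space relative of the Hoffmann-Ostenhof inequalities for the square root of an electron density [HO].

## 4. Proof of Theorem 1

We need one estimate at a single time. Put
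$$S=n^{1/6}\sum_{i\le k}(\lambda_i-2\sqrt n).$$
We bound its lower tail with test vectors in the tridiagonal model, following Ledoux and Rider [LR].

**Lemma 3.** *For $1\le k\le n$ and $t\ge0$, we have $\mathbb E e^{-tS}\le\exp\big(12k^{5/3}t+3k^{4/3}t^2\big)$.*

*Proof.* Let $L=(n/k)^{1/3}\ge1$ and $\ell=\lfloor L\rfloor$, so that $k\ell\le n/L^2\le n$. For $1\le j\le\ell$ put $w_j=\sqrt{\frac2{\ell+1}}\,\sin\frac{\pi j}{\ell+1}>0$. Then
$$\sum_j w_j^2=1,\qquad \max_j w_j^2\le\frac2L,\qquad \sum_{j<\ell}w_jw_{j+1}=\cos\frac\pi{\ell+1}\ge1-\frac5{L^2}.$$
Place a copy of $w$ on each of the first $k$ blocks of $\ell$ consecutive coordinates. This gives orthonormal vectors $v_0,\dots,v_{k-1}\in\mathbb R^n$. By the variational principle for the sum of the top $k$ eigenvalues,
$$\sum_{i\le k}\lambda_i\ \ge\ Z:=\sum_{i=0}^{k-1}\langle v_i,Jv_i\rangle=\sum_{i=0}^{k-1}\Big(\sum_{j\le\ell}w_j^2N_{i\ell+j}+2\sum_{j<\ell}w_jw_{j+1}\chi_{i\ell+j}\Big).$$

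We have $\mathbb E\chi_j^2=n-j$, and $\operatorname{Var}\chi_j\le1/2$ by (IV). So for $j<k\ell$,
$$\mathbb E\chi_j\ge\sqrt{n-k\ell}\ge\sqrt n\,(1-L^{-2}).$$
It follows that $\mathbb EZ\ge2k\sqrt n\,(1-6L^{-2})$. As a function of the underlying Gaussians, $Z$ has squared Lipschitz constant at most
$$k\Big(\sum_jw_j^4+2\sum_{j<\ell}w_j^2w_{j+1}^2\Big)\le\frac{6k}L .$$
Thus $S\ge n^{1/6}(Z-2k\sqrt n)$, and the right side has mean at least $-12k^{5/3}$ and squared Lipschitz constant at most $6k^{4/3}$. Apply (IV). ∎

*Proof of Theorem 1(a).* Here $t=n^{1/3}\delta$. We have $\lambda_i^2/2\ge2n+2\sqrt n(\lambda_i-2\sqrt n)$. We also have $0\le\delta-2\theta\le\delta^3/12$, because $z-z^3/3\le\tanh z\le z$ for $z\ge0$. By Lemma 3,
$$\int h^2=\mathbb E\exp\Big(nk\delta-\frac\theta2\sum_{i\le k}\lambda_i^2\Big)\le e^{nk(\delta-2\theta)}\,\mathbb E e^{-2\theta n^{1/3}S}\le M_k(t).$$
A second application of Cauchy–Schwarz gives
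$$\int h(\xi)\,h(\xi+v)\,d\xi\le M_k(t)\qquad\text{for all }v\in\mathbb R^k. \tag{5}$$
Since $p_\tau$ integrates to one, Proposition 2 now yields
$$\mathbb P\big(X_{\le k}|_{[s,u]}\in E\big)\le M_k(t)\,\sup_{x,y}\mathsf B^{x,y}_{[s,u]}(E). \tag{6}$$
Take $E=\{\omega:\omega^{[s,u]}\in A\}$. Then $\mathsf B^{x,y}_{[s,u]}(E)=\mathsf B_{[s,u]}(A)$ for all $x,y$. ∎

*Proof of Theorem 1(b).* Let $I=[a,b]$. For large $n$, apply (a) with $s=T_a$ and $u=T_b$. The process $\mathcal L^n$ is obtained from $X$ by Brownian scaling and subtraction of an affine function. Hence
$$\mathbb P\big((\mathcal L^n_{\le k})^I\in A\big)\le M_k(t_n)\,\mathsf B_I(A),\qquad t_n=\tfrac12n^{1/3}\log(T_b/T_a)\longrightarrow d. \tag{7}$$
By (II), $\mathbb E\,\phi(\mathcal L^I_{\le k})\le M_k(d)\int\phi\,d\mathsf B_I$ for every bounded continuous $\phi\ge0$ depending on finitely many times. This gives the claim for cylinder sets. The monotone class theorem extends it to all Borel sets. ∎

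This completes the proof of Hammond's theorem.

**Remark.** By [OY, Theorem 7], $\mathcal L^n$ has the law of the scaled line ensemble of Brownian last passage percolation. If $a\ge-n^{1/3}/4$, then $t_n\le2d$. So (7) bounds the density of its bridge part by $M_k(2d)$, for every $n\ge k$. Unlike [H, Theorem 2.11], this needs no lower bound on the Brownian probability of the event.

## 5. Brownian motion, and sharpness

**Corollary 4.**

*(a) On $I=[-d/2,d/2]$, the process $\mathcal L_{\le k}-\mathcal L_{\le k}(-d/2)$ has density at most $M_k(d)$ with respect to $k$ independent standard Brownian motions.*

*(b) The best constant in Theorem 1(b) is at least $e^{kd^3/12}$.*

Since $[0,d]\subset[-d,d]$, part (a) contains the bound $e^{O_k(d^3)}$ of [D, Corollary 1.3].

*Proof.* (a) Put $V=X_{\le k}(u)/\sqrt u-X_{\le k}(s)/\sqrt s$. In Proposition 2 this variable is $\eta-\xi$. By (5), the joint law of $(X_{\le k}^{[s,u]},V)$ is therefore at most $M_k(t)\,\mathsf B_{[s,u]}\otimes p_\tau(v)\,dv$.

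Take $s=T_{-d/2}$ and $u=T_{d/2}$. For fixed $r$,
$$\frac{n^{1/6}}{\sqrt2}\Big(\frac{X_i(T_r)}{\sqrt{T_r}}-2\sqrt n\Big)=\sqrt{\frac n{T_r}}\,\mathcal L_i^n(r)+\frac{n^{1/6}(\sqrt{T_r}-\sqrt n)^2}{\sqrt{2T_r}},$$
and the last term tends to $r^2/\sqrt2$. So $n^{1/6}V/\sqrt2$ converges to $\mathcal L_{\le k}(d/2)-\mathcal L_{\le k}(-d/2)$, jointly with the convergence in (II). The corresponding Gaussian variance $n^{1/3}\tau/2$ tends to $d$.

Pass to the limit as before. The bridge part and total increment of $\mathcal L_{\le k}$ on $I$ have joint law at most $M_k(d)\,\mathsf B_I\otimes p_d(v)\,dv$. These two data determine a path started at $0$, and for Brownian motion their law is $\mathsf B_I\otimes p_d(v)\,dv$.

(b) The increments of $\mathcal A_i$ are integrable by (a). They have mean zero, as does any integrable difference of two identically distributed variables (truncate both and use dominated convergence). Hence $\mathbb E\mathcal L_i^I(r)=2^{-1/2}(r-a)(b-r)$ for $I=[a,b]$.

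Let $\Phi(\omega)=\sqrt2\sum_{i\le k}\int_I\omega_i$. Then $\mathbb E\,\Phi(\mathcal L^I_{\le k})=kd^3/6$. Under $\mathsf B_I$, the variable $\Phi$ is centred Gaussian with variance $kd^3/6$. If $M$ is any valid constant in Theorem 1(b), Jensen's inequality gives
$$e^{kd^3/6}\le\mathbb E\,e^{\Phi(\mathcal L^I_{\le k})}\le M\int e^\Phi\,d\mathsf B_I=Me^{kd^3/12}.\qquad∎$$

## 6. Near-geodesic watermelons

In Brownian last passage percolation, let $\mathcal E_n^k(T)$ be the maximal total energy of $k$ disjoint staircases across $n$ independent Brownian motions on $[0,T]$. This is $M_n^k(T)$ in [H]. As in [H], we use the O'Connell–Yor identity [OY, Theorem 7]: jointly in $k$, the energies $\mathcal E_n^k(T)$ have the law of $\sum_{i\le k}X_i(T)$. Define
$$P_{n,k}(r,\varepsilon)=\mathbb P\big(\mathcal E_n^k(T_r)\ge k\,\mathcal E_n^1(T_r)-\varepsilon n^{1/3}\big).$$
Hammond [H, Theorem 1.12] proves that
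$$e^{-e^{K_1k}}\,\varepsilon^{k^2-1}\le P_{n,k}(r,\varepsilon)\le\varepsilon^{k^2-1}\exp\big\{\beta_k(\log\varepsilon^{-1})^{5/6}\big\},\qquad\limsup_k\beta_k^{1/k}<\infty .$$
His hypotheses are $k\ge2$, $\varepsilon<r_0^{k^2}$, $|r|\le a_0n^{1/9}$ and $n\ge k\vee K_0^{k^2}(\log\varepsilon^{-1})^{K_0}$, where $K_0,K_1,a_0,r_0$ are some positive constants.

**Theorem 5.** *There is an absolute constant $C$ such that, for all $2\le k\le n$, $|r|\le n^{1/3}/4$ and $0<\varepsilon\le1$,*
$$k^{-Ck^2}\varepsilon^{k^2-1}\le P_{n,k}(r,\varepsilon)\le k^{Ck^2}\varepsilon^{k^2-1}.$$

This implies Hammond's statement, with $\beta_k=Ck^2\log k$, $r_0=1/e$, $a_0=1/4$ and $K_1$ large.

For the upper bound, (6) reduces matters to $k$ independent bridges. We split their avoidance event at the midpoint, as in [H, Section 3.1].

**Lemma 6.** *For $k\ge2$, $x,y\in\mathbb R^k$ and $\gamma>0$,*
$$\mathsf B^{x,y}_{[-1,1]}\big(\omega\text{ is ordered and }\omega_1(0)-\omega_k(0)\le\gamma\big)\le(4k)^{k^2}\gamma^{k^2-1}.$$

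*Proof.* We may assume $\gamma\le1$ and $x,y\in\mathbb R^k_>$. For $z\in\mathbb R^k_>$, consider bridges of duration one from $x$ to $z$. By the Karlin–McGregor formula [KM], followed by the Harish-Chandra–Itzykson–Zuber formula [IZ], they are ordered with probability
$$e^{-x\cdot z}\det\big[e^{x_iz_j}\big]=\frac{\Delta(x)\Delta(z)}{\prod_{j<k}j!}\int_{U(k)}\exp\Big(\sum_{i,j}|U_{ij}|^2x_iz_j-x\cdot z\Big)\,dU .$$
Here $dU$ is Haar probability measure. The matrix $(|U_{ij}|^2)$ is doubly stochastic, so it is an average of permutation matrices. By the rearrangement inequality the exponent is nonpositive. The probability is thus at most $\Delta(x)\Delta(z)$.

Let $\mu=(x+y)/2$. The midpoint $z=\omega(0)$ has density $\pi^{-k/2}e^{-|z-\mu|^2}$. Given $z$, the two halves are independent bridges. Also $\Delta(x)\Delta(y)\le\Delta(\mu)^2$ by the AM–GM inequality. The probability in the lemma is therefore at most
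$$\pi^{-k/2}\int_{z\in\mathbb R^k_>,\ z_1-z_k\le\gamma}\Delta(z)^2\,\Delta(\mu)^2\,e^{-|z-\mu|^2}\,dz .$$
On this domain $\Delta(z)^2\le\gamma^{k(k-1)}$. With $v=|z-\mu|$, we have $\mu_i-\mu_j\le1+2v\le2ke^{v/k}$ for $i<j$. Using $kv\le(k^2+v^2)/2$ gives
$$\Delta(\mu)^2e^{-v^2}\le(2k)^{k^2}e^{kv-v^2}\le(4k)^{k^2}e^{-(z_1-\mu_1)^2/2}.$$
The integral over $z_2,\dots,z_k$ contributes at most $\gamma^{k-1}$. The integral over $z_1$ contributes $\sqrt{2\pi}\le\pi^{k/2}$. ∎

*Proof of Theorem 5.* Let $G=n^{1/6}\sum_{i\le k}(\lambda_1-\lambda_i)$. By the O'Connell–Yor identity and scaling,
$$P_{n,k}(r,\varepsilon)=\mathbb P(G\le\gamma),\qquad\gamma=\varepsilon\sqrt{n/T_r}\in[\varepsilon/2,\,2\varepsilon].$$

*Upper bound.* Let $w=n^{-1/3}/4$ and $[s,u]=[1-w,1+w]$, so that $t\le1$ in (6). If $G\le\gamma$, then $X_1(1)-X_k(1)\le2\gamma\sqrt w$. Moreover, $X_{\le k}$ is almost surely ordered on $[s,u]$. By (6), Brownian scaling and Lemma 6,
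$$\mathbb P(G\le\gamma)\le M_k(1)\,(4k)^{k^2}(2\gamma)^{k^2-1}.$$
Since $M_k(1)\le e^{16k^2}$, this is the upper bound.

*Lower bound.* Fix $q\in(0,1]$. For $x\in\mathbb R^n_>$, let $\bar x$ be the mean of $x_1,\dots,x_k$. Replace $x_i$ by $x_i'=qx_i+(1-q)\bar x$ for $i\le k$, and leave the other coordinates fixed. This linear map sends $\mathbb R^n_>$ into itself and has determinant $q^{k-1}$. It multiplies $G$ by $q$ and $\Delta(x_{\le k})^2$ by $q^{k(k-1)}$.

In the density (1) at time $1$, the remaining factor that involves $x_{\le k}$ is $\exp\sum_{i\le k}\psi(x_i)$, where
$$\psi(z)=-z^2/2+2\sum_{j>k}\log(z-x_j).$$
The function $\psi$ is concave on $[x_k,x_1]$, so
$$\sum_{i\le k}\psi(x_i')\ge q\sum_{i\le k}\psi(x_i)+(1-q)\,k\,\psi(\bar x)\ge\sum_{i\le k}\psi(x_i).$$
Changing variables gives, for every $R>0$,
$$\mathbb P(G\le qR)\ge q^{k^2-1}\,\mathbb P(G\le R). \tag{8}$$

Write $G=k\hat\lambda-S$, where $\hat\lambda=n^{1/6}(\lambda_1-2\sqrt n)$. By (II), $\hat\lambda$ converges in law. So there is $C_0>0$ with $\mathbb P(\hat\lambda>C_0)\le1/4$ for all $n$. Lemma 3 with $t=1$ gives $\mathbb P(S<-17k^2)\le e^{-2k^2}\le1/4$. Hence $\mathbb P(G\le R)\ge1/2$ for $R=(C_0+17)k^2$. Taking $q=\gamma/R$ in (8) gives
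$$\mathbb P(G\le\gamma)\ge\tfrac12(\gamma/R)^{k^2-1}.\qquad∎$$

## References

[AvM] M. Adler and P. van Moerbeke, *PDEs for the joint distributions of the Dyson, Airy and Sine processes*, Ann. Probab. 33 (2005).

[BLM] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[CHH] J. Calvert, A. Hammond and M. Hegde, *Brownian structure in the KPZ fixed point*, Astérisque 441 (2023); arXiv:1912.00992.

[CH] I. Corwin and A. Hammond, *Brownian Gibbs property for Airy line ensembles*, Invent. Math. 195 (2014); arXiv:1108.2291.

[D] D. Dauvergne, *Wiener densities for the Airy line ensemble*, Proc. London Math. Soc. 129 (2024); arXiv:2302.00097.

[DV] D. Dauvergne and B. Virág, *Bulk properties of the Airy line ensemble*, Ann. Probab. 49 (2021); arXiv:1812.00311.

[DE] I. Dumitriu and A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys. 43 (2002).

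[G] D. Grabiner, *Brownian motion in a Weyl chamber, non-colliding particles, and random matrices*, Ann. Inst. H. Poincaré Probab. Statist. 35 (1999).

[H] A. Hammond, *Brownian regularity for the Airy line ensemble, and multi-polymer watermelons in Brownian last passage percolation*, Mem. Amer. Math. Soc. 277 (2022); arXiv:1609.02971.

[HO] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, *"Schrödinger inequalities" and asymptotic behavior of the electron density of atoms and molecules*, Phys. Rev. A 16 (1977).

[IZ] C. Itzykson and J.-B. Zuber, *The planar approximation. II*, J. Math. Phys. 21 (1980).

[KM] S. Karlin and J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959).

[LR] M. Ledoux and B. Rider, *Small deviations for beta ensembles*, Electron. J. Probab. 15 (2010).

[OY] N. O'Connell and M. Yor, *A representation for non-colliding random walks*, Electron. Commun. Probab. 7 (2002).

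[PS] M. Prähofer and H. Spohn, *Scale invariance of the PNG droplet and the Airy process*, J. Stat. Phys. 108 (2002).
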